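\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Balls maximize the first Steklov eigenvalue\\of the $p$-Laplacian for large $p$}
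\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, among bounded Lipschitz domains of given volume in $\R^d$, only balls maximize the first nontrivial Steklov eigenvalue of the $p$-Laplacian, provided that $p$ exceeds a threshold depending on $d$ alone.
For $p=2$ this is a theorem of Brock.
Our inequality has a remainder which is quadratic in the Fraenkel asymmetry, and it requires no convexity, symmetry, or topological assumption.
The eigenfunctions of the ball are not known explicitly.
The proof uses instead that they concentrate along a diameter, which we derive from an approximate comparison with cones.
\end{abstract}

\section{Introduction}

The Steklov problem for the $p$-Laplacian on a bounded Lipschitz domain $\Omega\subset\R^d$ with outer normal $\nu$ reads
\begin{align}\label{eq:steklov}
\begin{dcases}
\operatorname{div}(|\grad u|^{p-2}\grad u)=0&\text{in }\Omega,\\
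|\grad u|^{p-2}\partial_\nu u=\sigma|u|^{p-2}u&\text{on }\partial\Omega.
\end{dcases}
\end{align}
Its first nontrivial eigenvalue is
\begin{align}\label{eq:sigma}
\sigma_p(\Omega):=\min\left\{\frac{\int_\Omega|\grad u|^p}{\min_{c\in\R}\int_{\partial\Omega}|u-c|^p}\,:\,u\in W^{1,p}(\Omega)\text{ has nonconstant trace}\right\},
\end{align}
so that $\sigma_p(\Omega)^{-1/p}$ is the best constant in the Poincar\'e trace inequality.

For $p=2$, Weinstock \cite{We} showed that the disc maximizes this eigenvalue among simply connected planar domains of given perimeter. This was extended to convex sets in all dimensions in \cite{BFNT}.
Brock \cite{Br} proved that the ball is optimal among \emph{all} domains of given volume, and a quantitative version is due to Brasco, De Philippis, and Ruffini \cite{BDR}.
The two ends of the range of exponents are understood as well.
For $p=1$ the optimality of the ball was proved by Cianchi, Ferone, Nitsch, and Trombetti \cite{CFNT}.
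As $p\to\infty$, one has $\sigma_p(\Omega)^{1/p}\to2/\diam\Omega$ on convex domains \cite{GMPR}, and the limit problem is solved by the isodiametric inequality.
This raises the following question:
\begin{center}
Does the ball maximize $\sigma_p$ among domains of given volume for $p\neq 1,2,\infty$?
\end{center}
We show that it does, in every dimension and for all $p\geq p_0(d)$.
To the best of our knowledge, the answer was not known for any such exponent, even for planar convex sets.

Closest to our result are the explicit upper bounds for $\sigma_p$ of Verma \cite{Ve} and of Wang and Wang \cite{WW}, the bounds for higher eigenvalues of Provenzano \cite{Pr}, and the inequalities of Brock type for a different operator, the orthotropic $p$-Laplacian, in \cite{BF,AP}.
Two obstacles stand in the way of a sharp result.
First, Brock's proof tests \eqref{eq:sigma} with the coordinate functions, which are not eigenfunctions of the ball if $p\neq2$.
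Second, the optimal constant $c$ in \eqref{eq:sigma} depends nonlinearly on $u$. Hence one cannot expect a translation of $\Omega$ to make it vanish for all rotated copies of a test function.
Passing to the limit $p\to\infty$ does not remove these obstacles. It only shows that possible counterexamples are close to a ball in measure.

We rely on several established ideas.
Extending eigenfunctions of the ball to the whole space goes back to Weinberger \cite{Wb}, averages of transplanted eigenfunctions over rotations were used by Laugesen and Siudeja \cite{LS}, and the treatment of nearly spherical sets by spherical harmonics is due to Fuglede \cite{Fu}.
Comparison with cones characterizes infinity-harmonic functions \cite{CEG}. Bungert \cite{Bu} used an approximate form of it for quantitative estimates at finite $p$, and Lemma~\ref{lem:cones} is an integral estimate of this kind.
We also use Lipschitz truncation \cite{AF} and, as in \cite{BGL}, the Hopf--Lax semigroup.

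Section~\ref{sec:setting} contains the notation and the main result.
In Sections~\ref{sec:ball} and~\ref{sec:extension} we study and extend an eigenfunction of the ball.
Section~\ref{sec:coordinates} introduces coordinates adapted to $\Omega$, Section~\ref{sec:test} constructs the test functions, and Section~\ref{sec:deficit} completes the proof.

\section{Setting and main result}\label{sec:setting}

\subsection{Notation}

Throughout, $d\geq2$, $B$ is the open unit ball, and $\Sp=\partial B$.
We write $e=(1,0,\dots,0)$, $y=(y_1,y')$, and $\hat y=y/|y|$.
The geodesic distance on $\Sp$ is $\angle(\cdot,\cdot)$, the tangential gradient is $\grad_\Sp$, and $\Ha$ is the $(d-1)$-dimensional Hausdorff measure.
On $\Sp$, the mean value $\av f$, the norms $\norm f_q$, and the measure $|G|$ refer to normalized surface measure.
The symbol $\E$ denotes the Haar average over $R\in O(d)$, $\mathcal M$ is the maximal operator on $\Sp$, and $\med$ is the median of three numbers.
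The Fraenkel asymmetry is
\begin{align*}
\mathcal A(\Omega):=\min\left\{|\Omega\triangle B'|/|\Omega|\,:\,B'\text{ is a ball with }|B'|=|\Omega|\right\}.
\end{align*}
Positive constants $C$ and $c$ depend only on $d$ and may change from line to line.

\subsection{Eigenfunctions and the isodiametric inequality}

Let $p>d$ and $\sigma:=\sigma_p(B)$.
Fix a minimizer $U$ in \eqref{eq:sigma} for $B$ whose optimal constant is zero.
With $V:=|\grad U|^{p-2}\grad U$ it satisfies
\begin{align}\label{eq:weak}
\int_B V\cdot\grad f=\sigma\int_\Sp|U|^{p-2}Uf\d\Ha\qquad\text{for all }f\in W^{1,p}(B).
\end{align}
By \cite[Theorem 2]{Li} we have $U\in C^1(\overline B)$, so \eqref{eq:weak} extends to $f\in W^{1,2}(B)$.
Moreover, $U$ is smooth in $B\cap\{\grad U\neq0\}$, and $p$-harmonic functions obey the comparison principle, see \cite{Lq}.
After a rotation and a multiplication we may therefore assume that
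\begin{align*}
\max_{\overline B}|U|=U(e)=1.
\end{align*}
We use neither uniqueness nor any symmetry of $U$.
We will need the following stability result.

\begin{proposition}[{\cite[Theorem 1]{MPP}}]\label{prop:isodiametric}
If $K\subset\R^d$ has diameter $2$ and positive measure, then $|K\triangle B'|\leq C(|B|/|K|-1)^{1/2}$ for some ball $B'$ of radius one.
\end{proposition}

\subsection{Main result}

\begin{theorem}[Brock's inequality for large $p$]\label{thm:main}
For every $d\geq2$ there are $p_0<\infty$ and $c>0$ with the following property.
If $p\geq p_0$, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $B_\Omega$ is a ball of the same volume, then
\begin{align*}
\big(1+c\,p\,\mathcal A(\Omega)^2\big)\,\sigma_p(\Omega)\leq\sigma_p(B_\Omega).
\end{align*}
In particular, $\sigma_p(\Omega)\leq\sigma_p(B_\Omega)$, with equality only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}[Uniformity]
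The threshold $p_0$ does not depend on the diameter, the topology, or the Lipschitz character of $\Omega$.
Thus, for each fixed $p\geq p_0$, balls are the unique minimizers of the Poincar\'e trace constant at given volume.
\end{remark}

\begin{remark}[Range of exponents]
We do not compute $p_0$, and our proof gives no information for $1<p<p_0$.
For those exponents, apart from $p=2$, the question remains open.
\end{remark}

\begin{example}[Linear test functions]\label{ex:linear}
The odd function $\psi_0(y):=y_1(1-|y'|^2/4)$ satisfies
\begin{align}\label{eq:psi0}
|\grad\psi_0|\leq1-|y'|^2/16\quad\text{and}\quad|\grad\psi_0-e|\leq|y'|\qquad\text{in }\overline B.
\end{align}
Hence $\int_B|\grad\psi_0|^p\leq Cp^{(1-d)/2}$, while $\int_\Sp|\psi_0|^p\geq cp^{(1-d)/2}$.
It follows that $\sigma\leq C$.
The quotient of $y_1$, in contrast, has order $p^{(d-1)/2}$.
So linear functions miss the eigenvalue of the ball by an unbounded factor.
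\end{example}

\section{Proof of the main result}\label{sec:proof}

We use the parameters
\begin{gather*}
\ell:=\log p,\qquad\delta:=\ell^2/p,\qquad\lambda:=\ell^7p^{-1/2},\qquad r_0:=\delta/\lambda,\\
\kappa:=p^{-9/10},\qquad A:=\ell^{15},\qquad a:=1/\ell,\qquad L:=p^\eps.
\end{gather*}
The constants $C$ and $c$, including those in exponents, do not depend on $\eps$.
We fix $\eps=\eps(d)>0$ so small that the finitely many expressions $L^Cp^{-c}$ below tend to zero, and then take $p$ large.
The symbol $o(1)$ denotes a quantity which tends to zero as $p\to\infty$, uniformly in $\Omega$.

The proof has four steps.
\begin{enumerate}
\item We show that the energy of $U$ lies in a tube of width about $p^{-1/2}$ around a diameter, where $\grad U$ is almost constant.
\item We describe $\Omega$ by a height function $h$ over a body of constant width with support function $1+H$. The function $H$ removes the odd spherical harmonics of degree at most $L$, and the volume constraint yields a gain of order $p\norm H_2^2$.
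\item We transplant all rotated copies of $U$ to $\Omega$ and average. The main loss is of order $p\norm h_2^2$.
\item The constants in \eqref{eq:sigma} can compensate $h$ only if $h$ is essentially odd and of low degree. Step~2 excludes this, so the loss can be absorbed.
\end{enumerate}

\subsection{The eigenfunction of the ball}\label{sec:ball}

Let $E:=\int_B|\grad U|^p=\sigma\int_\Sp|U|^p\d\Ha$.
Let $\rho$ and $m$ be the probability measures on $B$ and $\Sp$ with densities proportional to $|\grad U|^p$ and $|U|^p$, respectively.
An \emph{angular derivative} is a function
\begin{align*}
w(y)=(y\cdot\mathsf a)\,\partial_{\mathsf b}U(y)-(y\cdot\mathsf b)\,\partial_{\mathsf a}U(y)
\end{align*}
with orthonormal vectors $\mathsf a,\mathsf b$.
Note that $|w|\leq|\grad U|$, and that on $\Sp$ the supremum of all angular derivatives is $|\grad_\Sp U|$.
We write $\partial_*$ for the derivative in direction $\grad U/|\grad U|$.

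\begin{lemma}\label{lem:rotation}
Let $w$ be an angular derivative, and let $f$ be a positive odd power or $f=(\cdot-k)_+$ with $k>0$. Then
\begin{align}\label{eq:jacobi}
\int_{\{\grad U\neq0\}}f'(w)|\grad U|^{p-2}\big(|\grad w|^2+(p-2)(\partial_*w)^2\big)\leq(p-1)\sigma\int_\Sp|U|^{p-2}wf(w)\d\Ha.
\end{align}
If $t>0$ and $|B\cap\{w>t\}|\leq|B|/2$, then
\begin{align}\label{eq:stampacchia}
\max_\Sp w\leq t+Cp\sigma t^{2-p}\big\Vert|U|^{p-2}w1_{\{w>t\}}\big\Vert_d.
\end{align}
\end{lemma}
\begin{proof}
Let $U_s$ be $U$ composed with the rotation by the angle $s$ in the plane of $\mathsf a$ and $\mathsf b$, so that $(U_s-U)/s\to w$ uniformly.
Subtract the equations \eqref{eq:weak} for $U_s$ and $U$, test with $f((U_s-U)/s)$, and divide by $s$.
The integrand over $B$ is nonnegative, so Fatou's lemma gives \eqref{eq:jacobi}.

Put $G:=p\sigma t^{2-p}|U|^{p-2}w1_{\{w>t\}}$.
For $k\geq t$ we obtain $\int_B|\grad(w-k)_+|^2\leq\int_\Sp G(w-k)_+\d\Ha$.
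The Sobolev--Poincar\'e trace inequality holds with some exponent $q>2d/(d-1)$. For the level sets in $\Sp$ it yields
\begin{align*}
(k'-k)|\{w>k'\}|^{1/q}\leq C\norm G_d|\{w>k\}|^{1-1/d-1/q},\qquad k'>k\geq t.
\end{align*}
Since $1-1/d-1/q>1/q$, Stampacchia's iteration \cite[Lemme 4.1]{St} proves \eqref{eq:stampacchia}.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
We have $p^{-C}\leq\sigma,E\leq C$, $\av{|U|^p}\geq cp^{1-d}$, and $U(-e)\leq-1+C\sqrt\delta$. Moreover,
\begin{align}
|\grad U|\leq1+C\ell/p\quad\text{and}\quad|U-2y\cdot\grad U|&\leq1+C\ell/p&&\text{in }\overline B,\label{eq:lip}\\
|\omega\mp e|^2&\leq8(1\mp U(\omega))+C\ell/p&&\text{for }\omega\in\Sp.\label{eq:poles}
\end{align}
\end{lemma}
\begin{proof}
The upper bounds for $\sigma$ and $E$ follow from Example~\ref{ex:linear}.
Let $t:=(p^3\sigma)^{1/p}\leq1+C\ell/p$.
Then $|B\cap\{w>t\}|\leq t^{-p}E\leq Cp^{-3}$, and \eqref{eq:stampacchia} gives $\max_\Sp w\leq t+Cp^{-2}\max_\Sp w$.
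Hence $|\grad_\Sp U|\leq t(1+Cp^{-2})$ on $\Sp$.
At boundary points with $|\grad U|\geq t$, the boundary condition gives $|\partial_\nu U|\leq\sigma t^{2-p}=t^2p^{-3}$.
Therefore $|\grad U|\leq\Lambda:=t(1+Cp^{-2})$ on $\Sp$.
Comparing $U$ with its small translates extends this bound to $\overline B$.

It follows that $U\geq1-2/p$ on a cap of radius $1/p$, so $\av{U_+^{p}}\geq cp^{1-d}$.
Since $\av{|U|^{p-2}U}=0$, there is $e'\in\Sp$ with $U(e')\leq-1+C\ell/p$.
Then $2-C\ell/p\leq\Lambda|e-e'|\leq2\Lambda$.
This gives the lower bounds for $\sigma$ and $E$, the estimate $|e+e'|^2\leq C\ell/p$, and the bound for $U(-e)$.
For $\omega\in\Sp$ we get
\begin{align*}
U(\omega)\leq U(e')+\Lambda|\omega-e'|\leq1-\tfrac14|\omega+e'|^2+C\ell/p.
\end{align*}
This proves \eqref{eq:poles} with the upper sign. For the lower sign use $U(\omega)\geq1-\Lambda|\omega-e|$.

On $\Sp$, the derivative $\partial_\nu U$ has the sign of $U$, and $|\partial_\nu U|\leq\sigma^{1/(p-1)}|U|$.
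Hence the second inequality in \eqref{eq:lip} holds on $\Sp$.
To extend it to $B$, compare $U$ with the $p$-harmonic function $(1+s)U((1-2s)y)$, divide by $s$, and let $s\searrow0$.
\end{proof}

Next we show that $U$ lies between two cones, except on a set of very small energy.

\begin{lemma}\label{lem:cones}
For all $t\geq\delta$,
\begin{align*}
\rho\big(\{|y'|^2+|U-y_1|>Ct\}\big)+m\big(\{|y'|^2>Ct\}\big)\leq e^{-pt/2}.
\end{align*}
\end{lemma}
\begin{proof}
We may assume $t\leq1/4$.
By \eqref{eq:poles}, the second term is at most $p^Ce^{-pt}$.
Consider the cone
\begin{align*}
\psi(y):=(1-2t)(|y+2e|-2)-11t\geq y_1+c|y'|^2-13t.
\end{align*}
If $\omega\in\Sp$ and $U(\omega)\leq-1+t$, then $|\omega+2e|^2=1+2|\omega+e|^2\leq1+18t$ by \eqref{eq:poles}. Hence $\psi(\omega)\leq-1\leq U(\omega)$.
Testing \eqref{eq:weak} with $(\psi-U)_+$ therefore gives
\begin{align*}
\int_{\{U<\psi\}}|\grad U|^{p-1}(|\grad U|-1+2t)\leq C(1-t)^{p-1}.
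\end{align*}
The integrand is at least $\frac t2|\grad U|^p$ where $|\grad U|\geq1-t$, and at least $-(1-t)^{p-1}$ elsewhere.
Thus $\rho(\{U<\psi\})\leq p^Ce^{-pt}$.
The set $\{U(y)>-\psi(-y)\}$ is treated in the same way.
Outside these two sets we have $|y'|^2+|U-y_1|\leq Ct$.
\end{proof}

The next estimate upgrades this to the gradient. Set
\begin{align*}
z(y):=|y'|+|\grad U(y)-e|+\big|1-|\grad U(y)|\big|^{1/2}.
\end{align*}

\begin{proposition}\label{prop:concentration}
For all integers $k$ with $\ell^2\leq k\leq p^{1/5}$,
\begin{align*}
\rho\big(\{|y|\geq\tfrac12,\ z>Ck^2p^{-1/2}\}\big)+m\big(\{|\grad_\Sp U|>Ck^2p^{-1/2}\}\big)\leq e^{-k}.
\end{align*}
\end{proposition}
\begin{proof}
Let $w=y_i\partial_jU-y_j\partial_iU$ with $i<j$, and put
\begin{gather*}
I:=\int_B|\grad U|^{p-2}w^{2k},\qquad I_\partial:=\sigma\int_\Sp|U|^{p-2}w^{2k}\d\Ha,\\
I_*:=\int_{\{\grad U\neq0\}}|\grad U|^{p-2}w^{2k-2}(\partial_*w)^2.
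\end{gather*}
By \eqref{eq:jacobi}, $I_*\leq I_\partial/k$.
Below we test \eqref{eq:weak} with functions containing powers of $w$.
This is justified by first replacing $w$ with $\operatorname{sgn}(w)(|w|-t)_+\in W^{1,2}(B)$ and then letting $t\searrow0$.
We also use $x^{p-2}\leq4x^p+2^{2-p}$ for $x\geq0$, and $C^k2^{-p}\leq p^{-k}$.

Testing with $Uw^{2k}$ gives $I_\partial\leq CI+Ck\sqrt{II_*}+p^{-k}$, and hence
\begin{align}\label{eq:trace}
I_\partial\leq CkI+Cp^{-k}.
\end{align}
Since $w=\grad U\cdot\grad(y_iy_j)-2y_j\partial_iU$, testing with $y_iy_jw^{2k-1}$ gives
\begin{align*}
I={}&\sigma\int_\Sp|U|^{p-2}Uy_iy_jw^{2k-1}\d\Ha-(2k-1)\int_By_iy_jw^{2k-2}\,V\cdot\grad w\\
&-2\int_B|\grad U|^{p-2}y_j\,\partial_iU\,w^{2k-1}.
\end{align*}
Here $|y_j|\leq|y'|$.
By Lemma~\ref{lem:cones}, the integrals of $|y'|^{2k}$ against the weights in $I$ and $I_\partial$ are at most $(Ck/p)^k$.
With $Y^{2k}:=I+I_\partial$, H\"older's inequality yields
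\begin{align*}
I\leq C\sqrt{k/p}\,\big(Y^{2k-1}+k\sqrt{I_*}\,Y^{k-1}\big)\leq Ckp^{-1/2}Y^{2k-1}.
\end{align*}
Together with \eqref{eq:trace}, this implies $Y\leq Ck^2p^{-1/2}$.
By Chebyshev's inequality, $|y\wedge\grad U|\leq Ck^2p^{-1/2}$ outside a set of $\rho$- and $m$-measure at most $e^{-2k}$.
This settles the term with $m$.

Outside a further set of $\rho$-measure $e^{-2k}$ we have $\big|1-|\grad U|\big|+|y'|^2+|U-y_1|\leq Ck/p$, by Lemmas~\ref{lem:lipschitz} and~\ref{lem:cones}.
At the remaining points with $|y|\geq1/2$ it follows that $\grad U=\pm e+O(k^2p^{-1/2})$.
The minus sign would give $|U-2y\cdot\grad U|\geq3/2-o(1)$, contradicting \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:regular}
We have $|\grad_\Sp U|\leq1-\kappa$ on $\Sp$.
Moreover, there is a set $\mathcal N\subset\Sp$ with $|\mathcal N|\leq e^{-\ell^2}$ such that every $\omega\notin\mathcal N$ with $|U(\omega)|\geq1-2\delta$ satisfies
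\begin{align}\label{eq:regular}
|U(\omega')-U(\omega)|\leq\lambda\,\angle(\omega,\omega')\qquad\text{whenever }\angle(\omega,\omega')\leq r_0.
\end{align}
\end{lemma}
We call such points $\omega$ \emph{regular}.
\begin{proof}
Take $t=1-2\kappa$, so that $t^{-p}\leq\exp(3p^{1/10})$.
For any angular derivative, $\{w>t\}$ lies in the exceptional sets of Proposition~\ref{prop:concentration} with $k=\lfloor p^{1/5}\rfloor$.
Thus \eqref{eq:stampacchia} applies, and its last term is at most $\exp(-cp^{1/5})\leq\kappa$.

Next, let $f:=(|U|-1+4\delta)_+$ on $\Sp$ and take $k=\lceil\ell^3\rceil$.
The set $G:=\{|\grad_\Sp f|>C\ell^6p^{-1/2}\}$ has measure at most $\exp(5\ell^2-\ell^3)$.
Hence $\mathcal N:=\{\mathcal M1_G>p^{-d}\}$ has measure at most $e^{-\ell^2}$.
For $\omega\notin\mathcal N$, Morrey's inequality on $\Sp$ gives
\begin{align*}
|f(\omega')-f(\omega)|\leq C\angle(\omega,\omega')\big(\mathcal M|\grad_\Sp f|^d\big)^{1/d}(\omega)\leq\lambda\,\angle(\omega,\omega').
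\end{align*}
Since $\lambda r_0=\delta$ and $f\geq2\delta$ at regular points, \eqref{eq:regular} follows.
\end{proof}

\subsection{Extension to the whole space}\label{sec:extension}

We work with two \emph{profiles} $W$ on $\overline B$.
The \emph{exact} profile is $W=U$.
The \emph{clamped} profile is
\begin{align*}
W:=\med\big((1-\delta)\psi_0-C_0\delta,\ U,\ (1-\delta)\psi_0+C_0\delta\big).
\end{align*}
By \eqref{eq:poles} we can fix $C_0=C_0(d)$ so that $W=U$ on $\Sp\cap\{|U|\geq1-3\delta\}$.
The clamped profile is controlled on the whole sphere, but it causes a small additive error.
The exact profile is needed for domains which are extremely close to a ball.

Both profiles satisfy $|\grad W|\leq1+C\ell/p$ in $B$ and $|\grad_\Sp W|\leq1-\kappa$ on $\Sp$, because $\max_\Sp|\grad_\Sp\psi_0|<1$.
Put $N(\tau,t):=\sqrt{(1-\delta)^2\tau^2+(1-\kappa)^2t^2}$.
For $y=(1+\tau)\omega$ with $\tau\geq0$ we define
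\begin{gather*}
W^+(y):=\min_{\omega'\in\Sp}\big[W(\omega')+N(\tau,\angle(\omega,\omega'))\big],\qquad
W^-(y):=\max_{\omega'\in\Sp}\big[W(\omega')-N(\tau,\angle(\omega,\omega'))\big],\\
W(y):=\med\big(W^-(y),\tfrac9{10}\arcsin\omega_1,W^+(y)\big).
\end{gather*}
Then $W^-\leq W^+$, and both agree with $W$ on $\Sp$.
So $W$ is a bounded Lipschitz function on $\R^d$.
All three entries of the median are $1$-Lipschitz for the metric defined by $N$. Therefore
\begin{align}\label{eq:outside}
\frac{(\partial_\tau W)^2}{(1-\delta)^2}+\frac{|\grad_\omega W|^2}{(1-\kappa)^2}\leq1\qquad\text{a.e. outside }B.
\end{align}
Thus the extension carries almost no energy. Nevertheless, it grows with almost unit slope near regular points.

\begin{lemma}\label{lem:growth}
Let $r=r_0/5$ for the exact profile, and let $r=r(d)>0$ be small for the clamped profile.
Let $\omega_*$ be regular and let $\pm$ be the sign of $U(\omega_*)$.
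If $\vartheta:=\angle(\omega,\omega_*)\leq r$, $\tau'\in[-1,r]$, and $\tau\geq\tau'$, then
\begin{align}\label{eq:growth}
\pm\big(W((1+\tau)\omega)-W(\omega_*)\big)\geq\tau'-C\lambda^2|\tau'|-C\lambda\vartheta-C\vartheta^2.
\end{align}
For the clamped profile the restriction $\vartheta\leq r$ can be dropped.
\end{lemma}
\begin{proof}
We treat the plus sign. First,
\begin{align}\label{eq:sphere}
W(\omega')\geq W(\omega_*)-C\lambda\angle(\omega',\omega_*)-C\angle(\omega',\omega_*)^2\qquad\text{if }\angle(\omega',\omega_*)\leq5r,
\end{align}
with $C$ independent of $r$.
For distances up to $r_0$ this is \eqref{eq:regular}.
Larger distances occur only for the clamped profile. There we use $|W-\psi_0|\leq C\delta=C\lambda r_0$ and $|\grad_\Sp\psi_0(\omega_*)|\leq C\sqrt\delta$.

The right-hand side of \eqref{eq:growth} increases with $\tau'$.
For $\tau\leq0$ the claim thus follows from \eqref{eq:sphere} and the Lipschitz bound in $B$.
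For $\tau>0$ it suffices to treat $W^+$, since $\frac9{10}\arcsin\omega_1>1+r$.
As $W^+$ increases with $\tau$, we may assume $\tau=\tau'\leq r$.
Let $t:=\angle(\omega,\omega')$.
If $t\leq4r$, then by \eqref{eq:sphere} it is enough to show
\begin{align*}
N(\tau,t)-C\lambda t-Ct^2\geq(1-C\lambda^2)\tau.
\end{align*}
For $t\geq3\tau$ this follows from $N(\tau,t)\geq(1-\kappa)t$.
For $t\leq3\tau$ it follows from $N(\tau,t)\geq(1-\delta)\tau+t^2/(8\tau)$, provided $r$ is small.
If $t>4r$, let $\omega''$ be the point at distance $4r$ from $\omega$ on a shortest arc to $\omega'$.
Then $W(\omega')+N(\tau,t)\geq W(\omega'')+4(1-\kappa)r$, and we conclude as in the case $t\geq3\tau$.
The last assertion holds because $W$ is bounded.
\end{proof}

\subsection{Coordinates adapted to the domain}\label{sec:coordinates}

From now on we assume $|\Omega|=|B|$ and
\begin{align*}
D:=\big(\sigma/\sigma_p(\Omega)-1\big)_+\leq p.
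\end{align*}
In particular, $\sigma_p(\Omega)\geq p^{-C}$.

\begin{lemma}\label{lem:close}
After a translation, $|\Omega\triangle B|\leq p^{-1/3}$.
\end{lemma}
\begin{proof}
For $\theta\in\Sp$, the divergence theorem and \eqref{eq:sigma} give a constant $c_\theta$ with
\begin{align*}
p\int_\Omega|\theta\cdot x-c_\theta|^{p-1}\leq\int_{\partial\Omega}|\theta\cdot x-c_\theta|^p\d\Ha\leq p^C.
\end{align*}
So the part of $\Omega$ outside the slab $\{|\theta\cdot x-c_\theta|\leq1+\delta\}$ has volume at most $p^Ce^{-\ell^2/2}$.
Intersect $\Omega$ with the slabs of a $1/p$-net of at most $p^C$ directions.
The resulting set has diameter at most $2+3\delta$ and volume at least $|B|-1/p$.
Rescale it and apply Proposition~\ref{prop:isodiametric}.
\end{proof}

Let $\mathcal P$ be the span of the spherical harmonics of odd degree at most $L$, and let $\Pi$ be the orthogonal projection onto $\mathcal P$.
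For $H\in\mathcal P$ put $\eta:=\norm H_{C^2(\Sp)}$, so that $\norm H_2\leq\eta\leq L^C\norm H_2$.
We extend $H$ to a positively one-homogeneous function. Its gradient $\grad H$ is then zero-homogeneous and even.
If $\eta$ is small, the map
\begin{align*}
X(\zeta,\omega):=(1+\zeta)\omega+\grad H(\omega),\qquad\zeta>-\tfrac12,\quad\omega\in\Sp,
\end{align*}
defines normal coordinates outside the convex body with support function $\frac12+H$.
We regard $\zeta$ and $\omega$ as functions of $x=X(\zeta,\omega)$.
With $M:=\grad_\Sp^2H+H\,\mathrm{Id}$, the volume element is
\begin{align*}
J(\zeta,\omega)=\det\big((1+\zeta)\mathrm{Id}+M(\omega)\big),\qquad\text{and}\qquad\tr M=\Delta_\Sp H+(d-1)H\in\mathcal P.
\end{align*}
Since $\partial\Omega$ need not be a graph, we use two height functions and an outer volume:
\begin{gather*}
h(\omega):=\sup\big(\{-a\}\cup\{\zeta\in(-a,a):X(\zeta,\omega)\in\Omega\}\big),\\
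v(\omega):=\int_{-a}^a1_\Omega(X(\zeta,\omega))\d\zeta-a,\qquad\mathcal V:=|\Omega\cap\{\zeta>a\}|.
\end{gather*}
Clearly $-a\leq v\leq h\leq a$.

\begin{lemma}\label{lem:coordinates}
After a further translation, $|\Omega\triangle B|\leq Cp^{-1/4}$, and there is $H\in\mathcal P$ with $\eta\leq p^{-1/5}$ and $\Pi v=0$ such that
\begin{align}
c\big(\norm H_2^2+\av{h-v}+|\av h|\big)&\leq\av h+C\norm h_2^2+C\mathcal V,\label{eq:volume}\\
\mathcal A(\Omega)^2&\leq C\big(\norm H_2^2+\norm h_2^2+\mathcal V\big).\label{eq:asymmetry}
\end{align}
\end{lemma}
\begin{proof}
Let $\norm H_2\leq p^{-1/4}$.
If $\Omega$ is replaced by $B$, then $v=-H+O(\eta^2)$.
By Lemma~\ref{lem:close}, returning to $\Omega$ changes $v$ by at most $Cp^{-1/3}$ in $L^1$.
Hence $\norm{H+\Pi v}_2\leq L^Cp^{-1/3}\leq p^{-1/4}$.
The map $H\mapsto H+\Pi v$ is continuous, so it has a fixed point by Brouwer's theorem. There $\Pi v=0$.
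The component of $H$ of degree one adds a constant vector to $X$. We remove it by translating $\Omega$.

Now $H$ contains only degrees at least three.
The body $K_H$ with support function $1+H$ therefore has volume
\begin{align*}
|K_H|=|B|+\int_0^1\int_\Sp H\det(\mathrm{Id}+tM)\d\Ha\d t\leq|B|-c\norm H_2^2+C\eta^3.
\end{align*}
Furthermore,
\begin{align*}
\int_{-a}^a(1_\Omega\circ X-1_{\{\zeta<0\}})J\d\zeta&\leq hJ(0,\omega)+Ch^2-\tfrac12(h-v)\\
&\leq h+v\tr M+Ch^2+C\eta^4-\tfrac14(h-v).
\end{align*}
We integrate over $\Sp$ and use $\av{v\tr M}=0$, $\eta^3=o(1)\norm H_2^2$, and $|\Omega|=|B|$.
This proves \eqref{eq:volume} without the term $|\av h|$.
That term can then be added, because the negative part of $\av h$ is at most $C\norm h_2^2+C\mathcal V$.
Finally, $|\Omega\triangle B|=2|\Omega\setminus B|\leq C(\norm H_1+\eta^2+\norm h_1+\mathcal V)$, which gives \eqref{eq:asymmetry}.
\end{proof}

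\subsection{Test functions}\label{sec:test}

We distinguish three cases. In each of them we choose a profile and an error term $\iota$.
\begin{itemize}
\item[(I)] $D+\norm H_2^2+\norm h_2^2+\mathcal V\leq p^{-4d-16}$. We use the exact profile and set $\iota:=0$.
\item[(II)] Case (I) fails and $p\norm H_2^2\leq L\eta$. We use the clamped profile and set $\iota:=e^{-\ell^2/4}$.
\item[(III)] $p\norm H_2^2>L\eta$. We use the clamped profile and set $\iota:=\eta$.
\end{itemize}
In cases (I) and (II) we have $\eta\leq L^C/p$. In case (III) we have $\eta\geq\norm H_2>L/p$.
In cases (I) and (II), let $g$ minimize
\begin{align*}
\mathcal K(g):=A\norm{h-g}_1+p^{-1/3}\norm{\grad_\Sp g}_2^2\qquad\text{subject to}\qquad\av g=0,\quad\Lip g\leq L/p,
\end{align*}
and let $\chi$ be a fixed smooth radial cutoff with $\chi=0$ for $|y|\leq1/2$ and $\chi=1$ for $|y|\geq2/3$.
In case (III), let $g=0$ and $\chi=0$.

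With $r$ from Lemma~\ref{lem:growth}, set $s:=\min(a,r/2)$, $\bar\zeta:=\min(\zeta,s)$, and $\bar h:=\min(h,s)$.
Note that $s\geq\ell^{-6}p^{-1/2}$ and $\norm g_\infty\leq s/2$.
All errors will be bounded by
\begin{align}\label{eq:errors}
\Err:=D+p\norm h_2^2+p\,\mathcal O+A\iota+\mathcal K(g),\qquad\text{where }\mathcal O:=\mathcal V+|\{h\geq s\}|.
\end{align}
We have $\Err\leq Cp$. Since $g^2\leq4h^2+2\norm g_\infty|h-g|$, we also have
\begin{align}\label{eq:g}
\norm g_2^2\leq CL\,\Err/p.
\end{align}

For $R\in O(d)$ write $\theta:=Re$, $U_R:=U\circ R^{-1}$, and $W_R:=W\circ R^{-1}$. Define
\begin{align*}
S_R(y)&:=y+\grad H(\theta)+\chi(y)\big(\grad H(\hat y)-\grad H(\theta)+g(\hat y)\hat y\big),\\
u_R(S_R(y))&:=W_R(y)+\theta\cdot(S_R(y)-y).
\end{align*}
Let $\mathrm{Id}+P$ be the Jacobian matrix of $S_R$.
In all cases $|P|\leq L^C/p$, so $S_R$ is a bi-Lipschitz map of $\R^d$ onto itself.
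We have
\begin{align}\label{eq:gradient}
\grad u_R\circ S_R=\theta+(\mathrm{Id}+P)^{-T}(\grad W_R-\theta),\qquad|\grad u_R|\leq1+L^C/p.
\end{align}

\begin{proposition}\label{prop:energy}
We have $\E\int_\Omega|\grad u_R|^p\leq E(1+\Err_0)$, where $0\leq\Err_0\leq C$ and $\Err_0\leq p^{2/3}\norm H_2^2+C\Err$.
\end{proposition}
\begin{proof}
In case (III), $u_R$ is a translate of $W_R$ plus a constant.
By \eqref{eq:psi0} and \eqref{eq:outside}, its energy is at most $E+Ce^{-\ell^2}\leq E(1+\iota)$.
We turn to cases (I) and (II).

\emph{Outside the ball.}
At $y=(1+\tau)\omega$ with $\tau>0$, the component of $\grad u_R\circ S_R$ along $\omega$ equals $\partial_\tau W_R$.
The orthogonal component has length at most $|\grad_\omega W_R|+L^C/p$.
By \eqref{eq:outside},
\begin{align*}
|\grad u_R\circ S_R|^2\leq(\partial_\tau W_R)^2+(1+\kappa/2)|\grad_\omega W_R|^2+L^C\kappa^{-1}p^{-2}\leq1-\delta.
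\end{align*}
Since $S_R$ maps $\{|y|>1\}$ onto $\{\zeta>g\}$, this region contributes at most $Ce^{-\ell^2/2}(\norm{h-g}_1+\mathcal V)$.

\emph{The clamped part.}
On $B\cap\{W\neq U\}$, \eqref{eq:psi0} and \eqref{eq:gradient} give
\begin{align*}
|\grad u_R(S_R(Ry))|\leq(1-\delta)(1-|y'|^2/16)+L^Cp^{-1}(|y'|+\delta)\leq1-\delta/2.
\end{align*}
This contributes at most $E\iota$, and it does not occur in case (I).

\emph{The main part.}
With $q:=\grad U_R-\theta$, it remains to bound
\begin{align}\label{eq:mainpart}
\E\int_B\big|\theta+(\mathrm{Id}+P)^{-T}q\big|^p\det(\mathrm{Id}+P).
\end{align}
We expand the integrand to first order in $P$.
The term of order zero gives $E$.
After averaging, the term of order one is a rotation invariant linear functional of $(H,g)$. It vanishes because $\av H=\av g=0$.

The remainder is supported in $\{|y|\geq1/2\}$.
There write $z=z(R^{-1}y)$ and
\begin{align*}
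\pi_0:=\eta+|g(\hat y)|,\qquad\pi_1:=\pi_0+|\grad_\Sp g(\hat y)|,\qquad\pi_2:=\pi_0+z\pi_1.
\end{align*}
We have $\hat y=\pm\theta+O(z)$ and $\grad U_R=\pm\hat y+O(z)$.
The identity $2q\cdot\theta=|\grad U_R|^2-1-|q|^2$ shows that $q\cdot\hat y=O(z^2)$.
Since $\grad H$ is even and zero-homogeneous,
\begin{align*}
P=\chi|y|^{-1}\,\hat y\otimes\grad_\Sp g+O(\pi_0),\qquad P\hat y=(\hat y\cdot\grad\chi)\,g\,\hat y+O(\eta z).
\end{align*}
Consequently,
\begin{align*}
|P^Tq|\leq Cz\pi_2,\qquad|P\grad U_R|\leq C\pi_2,\qquad|q\cdot P\grad U_R|\leq Cz^2\pi_2.
\end{align*}
We insert $(\mathrm{Id}+P)^{-T}q=q-P^Tq+P^T(\mathrm{Id}+P)^{-T}P^Tq$ and use that $\hat y\otimes\grad_\Sp g$ is nilpotent. This gives
\begin{align*}
\big|\theta+(\mathrm{Id}+P)^{-T}q\big|^2&=|\grad U_R|^2-2q\cdot P\grad U_R+O(z\pi_2^2),\\
\det(\mathrm{Id}+P)&=1+\tr P+O(\pi_0\pi_1),\qquad\tr P=O(\pi_0).
\end{align*}

By Taylor's formula and $|P|\leq L^C/p$, the remainder is everywhere at most
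\begin{align*}
Cp^2\pi_1^2\big(\exp(L^{C_1})|\grad U_R|^p+(2/3)^p\big)
\end{align*}
for some $C_1=C_1(d)$.
Apply Proposition~\ref{prop:concentration} with $k=\lceil L^{C_1+1}\rceil$.
After averaging over $R$, its exceptional set contributes at most $Ep^{-1}\norm{\pi_1}_2^2$.
Off that set $z\leq L^Cp^{-1/2}$, and the expansions above bound the remainder by
\begin{align*}
C|\grad U_R|^p\big(p^2z^4\pi_2^2+pz\pi_2^2+\pi_0\pi_1\big)\leq L^C|\grad U_R|^p\big(p^{1/2}\pi_0^2+p^{-1/2}\pi_1^2\big).
\end{align*}
Thus \eqref{eq:mainpart} is at most $E+EL^C\big(p^{1/2}(\eta^2+\norm g_2^2)+p^{-1/2}\norm{\grad_\Sp g}_2^2\big)$.
In view of \eqref{eq:g}, this proves the claim.
\end{proof}

We bound the boundary integrals by duality.
On $\Sp$ set $F_R:=|U_R|^{p-2}U_R/\av{|U|^p}$.
Then $\av{F_R}=0$ and $|F_R|\leq Cp^{d-1}$.
By invariance and \eqref{eq:poles}, for every $\omega_0\in\Sp$,
\begin{align*}
\E[F_R(\omega_0)U_R(\omega_0)]=1,\qquad\E|F_R(\omega_0)|=1+O(\delta),\qquad\E[F_R(\omega_0)\theta]=\alpha\omega_0,
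\end{align*}
where $\alpha=1+O(\delta)$ is a constant.

\begin{proposition}\label{prop:kernel}
Let $x=X(\zeta,\omega)$ with $\zeta\geq-a$, let $\omega_0\in\Sp$, and put $\vartheta:=\angle(\omega,\omega_0)$.
In case (I) assume $\vartheta\leq r_0$. Then
\begin{align*}
\E[F_R(\omega_0)u_R(x)]\geq1+\bar\zeta+\alpha H(\omega_0)+(\alpha-1)g(\omega)-A\vartheta^2-\frac Ap\big(|\bar\zeta-g(\omega)|+\iota\big).
\end{align*}
\end{proposition}
\begin{proof}
Put $\tau:=\zeta-g(\omega)$ and $\tau':=\bar\zeta-g(\omega)\leq r$.
Let $\xi:=0$ in cases (I) and (II), and $\xi:=\grad H(\omega)-\grad H(\theta)$ in case (III). Then
\begin{align*}
u_R(x)=Y_R+\theta\cdot\big(\grad H(\omega)+g(\omega)\omega\big),\qquad Y_R:=W_R\big((1+\tau)\omega+\xi\big)-\theta\cdot\xi.
\end{align*}
By homogeneity, $\omega_0\cdot\grad H(\omega)=H(\omega_0)+O(\eta\vartheta^2)$.
So the second summand contributes $\alpha H(\omega_0)+\alpha g(\omega)+O(\vartheta^2)$.
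Since $p\lambda^2=\ell^{14}$, it remains to prove
\begin{align}\label{eq:kernel}
\E[F_R(\omega_0)Y_R]\geq1+\tau'-C\lambda^2(|\tau'|+\iota+p\vartheta^2).
\end{align}

Let $\mathcal G$ be the set of those $R$ for which $R^{-1}\omega_0$ and $R^{-1}\omega$ lie outside $\mathcal N$ and $|U_R(\omega_0)|\geq1-\delta$. Then
\begin{align}\label{eq:negligible}
\E\big[|U_R(\omega_0)|^{p-2}1_{\mathcal G^c}\big]\leq p^Ce^{-\ell^2}\av{|U|^p}.
\end{align}
For $R\in\mathcal G$, the point $\omega$ is within distance $\vartheta+\lambda$ of $\theta$ or $-\theta$. Hence
\begin{align*}
|\xi|\leq C\eta(\vartheta+\lambda),\qquad|\xi\cdot\omega|+|\xi\cdot\theta|\leq C\eta(\vartheta+\lambda)^2.
\end{align*}
In case (III), the presence of $\xi$ therefore costs at most $C\eta(\vartheta+\lambda)^2\leq C\vartheta^2+C\lambda^2\iota$ in each of the two applications of \eqref{eq:growth} below.

Suppose first that $\vartheta>r_0$, so that the profile is clamped.
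On $\mathcal G$ we apply \eqref{eq:growth} with $\omega_*=R^{-1}\omega_0$. On $\mathcal G^c$ we use $|Y_R|\leq C$ and \eqref{eq:negligible}.
Since $\lambda\vartheta\leq\ell^{12}\vartheta^2$, this gives \eqref{eq:kernel}.

Now let $\vartheta\leq r_0$.
On $\mathcal G$ the point $R^{-1}\omega$ is regular, and $U_R(\omega)$ has the sign of $F_R(\omega_0)$.
There we apply \eqref{eq:growth} with $\omega_*=R^{-1}\omega$.
On $\mathcal G^c$ we have $|Y_R-U_R(\omega)|\leq C$. In case (I) we even have $|Y_R-U_R(\omega)|\leq C\min(|\tau|,1)\leq C|\tau'|/s$.
With \eqref{eq:negligible} we obtain
\begin{align*}
\E\big[F_R(\omega_0)(Y_R-U_R(\omega))\big]\geq\tau'-C\lambda^2(|\tau'|+\iota)-C\vartheta^2.
\end{align*}
Finally, a reflection exchanges $\omega$ and $\omega_0$. By \eqref{eq:regular} and \eqref{eq:negligible} we get
\begin{align*}
1-\E[F_R(\omega_0)U_R(\omega)]&=\tfrac12\E\big[(F_R(\omega_0)-F_R(\omega))(U_R(\omega_0)-U_R(\omega))\big]\\
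&\leq\frac p{\av{|U|^p}}\E\big[|U_R(\omega_0)|^{p-2}|U_R(\omega_0)-U_R(\omega)|^2\big]\leq Cp\lambda^2\vartheta^2.
\end{align*}
The last two estimates imply \eqref{eq:kernel}.
\end{proof}

\subsection{Estimating the deficit}\label{sec:deficit}

Let $c_R$ minimize $c\mapsto\int_{\partial\Omega}|u_R-c|^p\d\Ha$, and define
\begin{align*}
\varphi(x):=\frac{\E|u_R(x)-c_R|^p}{\av{|U|^p}},\qquad\gamma(\omega):=\E[F_R(\omega)c_R]-\alpha H(\omega).
\end{align*}
The function $\gamma$ is Lipschitz continuous and $\av\gamma=0$.
By \eqref{eq:sigma} and Proposition~\ref{prop:energy},
\begin{align}\label{eq:upper}
\frac1{\Ha(\Sp)}\int_{\partial\Omega}\varphi\d\Ha\leq(1+D)(1+\Err_0)\leq1+p^{2/3}\norm H_2^2+C\Err.
\end{align}

We first record a rough bound for the constants.
Since $|\Omega\triangle B|\leq Cp^{-1/4}$, the relative isoperimetric inequality shows that $\partial\Omega$ has area at least $p^{-C}$ in each of the two balls of radius $p^{-1/(5d)}$ around $\pm\theta$.
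In these balls $u_R=\pm1+O(p^{-1/(5d)})$.
On the other hand, $\int_{\partial\Omega}|u_R-c_R|^p\d\Ha\leq\exp(L^C)$ by \eqref{eq:sigma} and \eqref{eq:gradient}.
Taking $p$-th roots, we find
\begin{align}\label{eq:rough}
\sup_R|c_R|+\norm\gamma_\infty\leq p^{-c}.
\end{align}

For a continuous function $\beta$ on $\Sp$ put
\begin{align*}
Z_\beta(\zeta,\omega):=p(\bar\zeta-\beta)+p(\alpha-1)g-A(|\bar\zeta-g|+\iota).
\end{align*}
We call $\beta$ \emph{admissible} if $\norm\beta_\infty\leq\norm\gamma_\infty$, $\av\beta\leq0$, and
\begin{align}\label{eq:admissible}
\varphi\geq(1+Z_\beta/p)_+^p\qquad\text{on }\{\zeta\geq-a\}.
\end{align}
By H\"older's inequality, for all $x$ and $\omega_0$,
\begin{align}\label{eq:holder}
\varphi(x)\geq\big(\E[F_R(\omega_0)(u_R(x)-c_R)]\big)_+^p.
\end{align}
Hence Proposition~\ref{prop:kernel} with $\omega_0=\omega$ shows that $\gamma$ is admissible.

Let $G:=\{-a<h<s\}$ and $\Gamma:=\{X(h(\omega),\omega):\omega\in G\}\subset\partial\Omega$.
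The area which is not seen by projecting $\Gamma$ to the sphere is recorded by the measure
\begin{align*}
\d\mu:=\Ha(\Sp)^{-1}\big(1-1_\Gamma|\nu\cdot\omega|\big)\d\Ha\qquad\text{on }\partial\Omega.
\end{align*}
With $\Theta(t):=\min(t^2,|t|)$, convexity gives a constant $c_0\in(0,1/4]$ such that
\begin{align}\label{eq:convex}
(1+t/p)_+^p\geq1+t+c_0\Theta(t)\qquad\text{for all }t\in\R.
\end{align}

\begin{lemma}\label{lem:gain}
Every admissible $\beta$ satisfies
\begin{align}\label{eq:gain}
p\big(\norm H_2^2+\av{h-v}+|\av h|+|\av\beta|\big)+\big\langle\Theta(p(\bar h-\beta))\big\rangle+\int\varphi\d\mu\leq C\Err.
\end{align}
Moreover, $\E|c_R|\leq p^{-c}\sqrt\Err$.
\end{lemma}
\begin{proof}
Write $Z=Z_\beta(\bar h,\omega)$ and $J=J(\bar h,\omega)$.
On $\partial\Omega$, the map $x\mapsto\omega$ has Jacobian $|\nu\cdot\omega|/J(\zeta,\omega)$.
By the area formula, the left-hand side of \eqref{eq:upper} is therefore at least
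\begin{align*}
\big\langle1_G\,J\,(1+Z+c_0\Theta(Z))\big\rangle+\int\varphi\d\mu.
\end{align*}
On $\{h=-a\}$ we have $Z\leq-2$, so $1+Z+c_0\Theta(Z)\leq0$.
On $\{h\geq s\}$ this expression is at most $Cp$.
Hence removing the factor $1_G$ costs at most $Cp\,\mathcal O$.

Next, $J=1+(d-1)\bar h+\tr M+O(h^2+\eta^2)$.
Since $J=1+o(1)$, we also have $|(J-1)Z|\leq\frac{c_0}4\Theta(Z)+C(J-1)^2$.
Using $\av g=\av{\tr M}=0$ and \eqref{eq:upper}, we arrive at
\begin{align*}
(p+d-1)\av{\bar h}-p\av\beta+c\av{\Theta(Z)}+\int\varphi\d\mu\leq2p^{2/3}\norm H_2^2+C\Err.
\end{align*}
We have $\av{\bar h}\geq\av h-\mathcal O$, and
\begin{align*}
\Theta(p(\bar h-\beta))\leq C\Theta(Z)+CA^2g^2+CA(|h-g|+\iota).
\end{align*}
Now \eqref{eq:gain} follows from \eqref{eq:volume} and \eqref{eq:g}, after absorbing $2p^{2/3}\norm H_2^2$.

For the second claim, put $m_R:=F_RU_R\geq0$ and $f_R(\omega):=u_R(X(h(\omega),\omega))-c_R-U_R(\omega)$.
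Apply \eqref{eq:convex} for each $R$ with $t=pf_R/U_R$, multiply by $|U_R|^p$, and average.
By Proposition~\ref{prop:kernel},
\begin{align*}
\varphi\geq1+Z_\gamma+c_0\E[m_R\Theta(pf_R)]\qquad\text{on }\Gamma.
\end{align*}
Take the mean of this inequality and of $\varphi\geq1+Z_\gamma+c_0\Theta(Z_\gamma)$, and repeat the computation above.
This gives $\E\av{1_Gm_R\Theta(pf_R)}\leq C\Err$.
Since $\av{m_R}=1$ and $\Err\leq Cp$, it follows that
\begin{align*}
\E\av{1_Gm_R|f_R|}\leq C(\sqrt\Err+\Err)/p\leq C\sqrt{\Err/p}.
\end{align*}
On $G$ we have $|c_R|\leq|f_R|+C(|h|+|g|+\eta)+|W_R-U_R|$.
Moreover, $\E\,m_R(\omega)=1$ and $\av{m_R|W_R-U_R|}\leq\iota$. Hence
\begin{align*}
\E|c_R|\leq C\sqrt{\Err/p}+C(\norm h_2+\norm g_2+\eta+\iota)+|G^c|\sup_R|c_R|.
\end{align*}
By \eqref{eq:errors}, \eqref{eq:g}, and \eqref{eq:gain}, we have $\norm h_2+\norm g_2+\eta\leq L^C\sqrt{\Err/p}$ and $\iota\leq p^{-1/10}\sqrt\Err$.
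Finally, $|G^c|\leq\norm h_2/s\leq\ell^6\sqrt\Err$, and \eqref{eq:rough} completes the proof.
\end{proof}

Optimizing over $\omega_0$ in \eqref{eq:holder} produces an admissible function with small gradient.

\begin{lemma}\label{lem:hopflax}
There is an admissible Lipschitz function $b$ with $\norm b_\infty\leq s/4$ and
\begin{align}\label{eq:b}
p\norm{\gamma-b}_1+\frac pA\norm{\grad_\Sp b}_2^2\leq C\Err.
\end{align}
\end{lemma}
\begin{proof}
In case (I) we have $\mathcal K(g)\leq\mathcal K(0)\leq A\norm h_2$ and $\mathcal O\leq\mathcal V+\norm h_2^2/s^2$. Thus $\Err\leq p^{-2d-5}$.
Lemma~\ref{lem:gain} then gives $\norm\gamma_\infty\leq Cp^{d-1}\E|c_R|+C\eta\leq p^{-3}$.
Together with \eqref{eq:rough}, this shows that $\norm\gamma_\infty\leq s/4$ in all cases.

For $0<t\leq t_0:=1/(2A)$ let
\begin{align*}
b_t(\omega):=\min_{\omega_0\in\Sp}\left[\gamma(\omega_0)+\frac{\angle(\omega,\omega_0)^2}{2t}\right].
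\end{align*}
Then $\min\gamma\leq b_t\leq\gamma$.
In case (I), every minimizer lies within distance $r_0$ of $\omega$.
Using a minimizer in \eqref{eq:holder} and in Proposition~\ref{prop:kernel}, we see that $b_t$ is admissible.
By \eqref{eq:gain}, $\norm{\gamma-b_t}_1=|\av{b_t}|\leq C\Err/p$.
The Hopf--Lax formula satisfies $\partial_tb_t=-\frac12|\grad_\Sp b_t|^2$ almost everywhere, so
\begin{align*}
\frac12\int_0^{t_0}\norm{\grad_\Sp b_t}_2^2\d t=|\av{b_{t_0}}|\leq C\Err/p.
\end{align*}
We take $b=b_t$ for a suitable $t$.
\end{proof}

To estimate $\mathcal K(g)$ we need the following form of Lipschitz truncation.

\begin{lemma}\label{lem:truncation}
Let $k,T>0$ and $f\in BV(\Sp)$.
Assume that $|\grad_\Sp f|+k|f|\leq G_1+G_2$ as measures, where $G_1\geq0$ lies in $L^2$ and $G_2$ is a nonnegative measure.
Then there is $\tilde f$ with $\Lip\tilde f\leq T$ and
\begin{align*}
\norm{\grad_\Sp\tilde f}_2^2+kT\norm{f-\tilde f}_1\leq CQ,\qquad Q:=\norm{G_1}_2^2+T\,G_2(\Sp).
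\end{align*}
\end{lemma}
\begin{proof}
The set $\mathcal B:=\{\mathcal M(G_1+G_2)>cT\}$ satisfies $T^2|\mathcal B|\leq CQ$ by the maximal inequalities.
If $c$ is small, then outside $\mathcal B$ and a null set, $f$ is $T$-Lipschitz and $|f|\leq T/k$, see \cite[Section 6.6]{EG}.
Let $\tilde f$ be an extension with the same two bounds.
Almost everywhere outside $\mathcal B$ we have $|\grad_\Sp\tilde f|\leq\min(T,G_1+G_2^{\rm ac})$, where $G_2^{\rm ac}$ is the density of $G_2$.
Hence $|\grad_\Sp\tilde f|^2\leq2G_1^2+2TG_2^{\rm ac}$ there, which gives the gradient estimate.
Finally, $kT\norm{f-\tilde f}_1\leq T(G_1+G_2)(\mathcal B)+T^2|\mathcal B|\leq CQ$.
\end{proof}

We can now absorb every term in \eqref{eq:errors} except the deficit $D$.

\begin{proposition}\label{prop:absorb}
We have $\Err\leq2D$.
\end{proposition}
\begin{proof}
We use \eqref{eq:gain} with $\beta=b$, together with \eqref{eq:b}.

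\emph{Step 1: $p\,\mathcal O=o(1)\Err$.}
On $\{\zeta\geq s\}$ we have $Z_b\geq ps/2$, and hence $\varphi\geq p^2$.
This set does not meet $\Gamma$, so $\Ha(\partial\Omega\cap\{\zeta\geq s\})\leq Cp^{-2}\Err$.
Every normal ray with $h\geq s$ meets this part of the boundary. Thus $|\{h\geq s\}|\leq Cp^{-2}\Err$.
The projection onto a convex body is $1$-Lipschitz, so the perimeter of $\Omega\cap\{\zeta>a\}$ is at most $2\Ha(\partial\Omega\cap\{\zeta\geq a\})$.
The isoperimetric inequality and $\mathcal V\leq|B|$ give $\mathcal V\leq Cp^{-2}\Err$.

\emph{Step 2: $p\norm h_2^2=o(1)\Err$.}
Since $|\bar h-b|\leq2a$, we have $p(\bar h-b)^2\leq2a\,\Theta(p(\bar h-b))$.
With Step~1 this gives $p\norm{h-b}_2^2=o(1)\Err$.
We split $b$ into three orthogonal parts.

The part of degree greater than $L$ has squared norm at most $L^{-2}\norm{\grad_\Sp b}_2^2\leq CAL^{-2}\Err/p$.

For the odd part of low degree we use $\Pi v=0$:
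\begin{align*}
\norm{\Pi b}_2^2\leq2\norm{b-h}_2^2+2\norm{h-v}_2^2\leq2\norm{b-h}_2^2+4a\av{h-v}=o(1)\Err/p.
\end{align*}

For the even part of low degree, first note that $\norm{\gamma-b}_2^2\leq2\norm\gamma_\infty\norm{\gamma-b}_1=o(1)\Err/p$.
Let $Q$ be an even polynomial of degree at most $L$ with $\norm Q_2=1$.
Then $|Q(\omega)-Q(\theta)|\leq L^C\min_\pm|\omega\mp\theta|$.
By $\av{F_R}=0$, \eqref{eq:poles}, and Lemma~\ref{lem:gain},
\begin{align*}
|\av{\gamma Q}|=\big|\E\big[c_R\av{F_R(Q-Q(\theta))}\big]\big|\leq L^C\sqrt\delta\;\E|c_R|=o(1)\sqrt{\Err/p}.
\end{align*}
Thus $p\norm b_2^2=o(1)\Err$, which completes this step.

\emph{Step 3: $A\iota=o(1)\Err$.}
In case (I) there is nothing to prove.
In case (II), $A\iota\leq p^{-1}(D+\norm H_2^2+\norm h_2^2+\mathcal V)\leq C\Err/p$.
In case (III), $A\iota\leq Ap\norm H_2^2/L\leq CA\Err/L$.

\emph{Step 4: $\mathcal K(g)=o(1)\Err$.}
In case (III) we have $p\norm H_2>L$, so $\mathcal K(0)\leq AL^{-1}p\norm H_2\norm h_2\leq CA\Err/L$.
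In the other two cases we construct a competitor for $g$.

On the layer $\Sigma:=\{|\zeta-b(\omega)|\leq1/p\}$ we have $Z_b\geq-2$.
Hence $\varphi\geq c$ there, and $\mu(\Sigma)\leq C\Err$.
Define
\begin{align*}
f(\omega):=\int_{b(\omega)-1/p}^{b(\omega)+1/p}1_\Omega(X(\zeta,\omega))\d\zeta-\frac1p,\qquad\text{so that }|f|\leq\frac1p.
\end{align*}
We have $f=h-b$ unless $|h-b|\geq1/p$ or the normal ray meets $(\partial\Omega\cap\Sigma)\setminus\Gamma$.
These exceptional directions have measure at most $\av{\Theta(p(\bar h-b))}+C\mu(\Sigma)\leq C\Err$. Therefore
\begin{align}\label{eq:f}
p^2\norm f_2^2+p\norm{\bar h-b-f}_1\leq C\Err.
\end{align}

Let $\nu'$ be the component of $\nu$ orthogonal to $\omega$.
Let $\mu'$ be the image under $x\mapsto\omega$ of the measure $|\nu'|\d\Ha$ on $\partial\Omega\cap\Sigma$.
Mollifying $1_\Omega\circ X$ and differentiating, we obtain $|\grad_\Sp f|\leq|\grad_\Sp b|+C\mu'$ as measures.
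The part of $\mu'$ coming from $\Gamma\cap\{|\nu\cdot\omega|\geq1/2\}$ has density at most $C|\nu'|$.
Since $|\nu'|^2\leq2(1-|\nu\cdot\omega|)$, its squared $L^2$ norm is at most $C\mu(\Sigma)$.
The rest of $\mu'$ has mass at most $C\mu(\Sigma)$.

We apply Lemma~\ref{lem:truncation} with $T=L/(2p)$ twice.
For $f$ we take $k=p$ and use \eqref{eq:f}.
For $b-\av b$ we take $k=1$ and use \eqref{eq:b} and the Poincar\'e inequality.
This gives functions $\tilde f$ and $\tilde b$ with
\begin{align*}
\norm{\grad_\Sp\tilde f}_2^2+L\norm{f-\tilde f}_1\leq C\Err,\qquad
p\norm{\grad_\Sp\tilde b}_2^2+L\norm{b-\av b-\tilde b}_1\leq CA\Err.
\end{align*}
Put $g_0:=\tilde f+\tilde b$.
By \eqref{eq:f}, Step~1, and $|\av b|\leq C\Err/p$, we have $\norm{h-g_0}_1\leq CA\Err/L$.
Since $|\av h|\leq C\Err/p$, the same bound holds for $g_0-\av{g_0}$.
This function competes in the definition of $g$, so
\begin{align*}
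\mathcal K(g)\leq C\big(A^2/L+p^{-1/3}\big)\Err=o(1)\Err.
\end{align*}

The four steps show that $\Err\leq D+o(1)\Err$. As $\Err$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume $|\Omega|=|B|$.
If $D\leq p$, then \eqref{eq:asymmetry}, \eqref{eq:gain}, and Proposition~\ref{prop:absorb} give
\begin{align*}
p\,\mathcal A(\Omega)^2\leq Cp\big(\norm H_2^2+\norm h_2^2+\mathcal V\big)\leq C\Err\leq CD.
\end{align*}
If $D>p$, the inequality $p\,\mathcal A(\Omega)^2\leq CD$ holds because $\mathcal A(\Omega)\leq2$.
If $\mathcal A(\Omega)=0$, the Lipschitz domain $\Omega$ is a ball and there is nothing to prove.
Otherwise $D>0$, and therefore $\sigma_p(B)/\sigma_p(\Omega)=1+D\geq1+c\,p\,\mathcal A(\Omega)^2$.
\end{proof}

\end{document}
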